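\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newenvironment{proof}{\begin{trivlist}\item[]{\it Proof.}}{\hfill$\square$\end{trivlist}}
\newenvironment{proofof}[1]{\begin{trivlist}\item[]{\it Proof of #1.}}{\hfill$\square$\end{trivlist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\kk{\Bbbk}
\def\one{{\mathbf 1}}
\def\Ver{{\mathrm{Ver}}_p}
\def\g{{\mathfrak g}}
\def\ft{{\mathfrak t}}
\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\fs{{\mathfrak s}}
\def\gl{{\mathfrak{gl}}}
\def\fsl{{\mathfrak{sl}}}
\def\tr{\mathop{\mathrm{tr}}\nolimits}
\def\dv{\mathop{\mathrm{div}}\nolimits}
\def\ad{\mathop{\mathrm{ad}}\nolimits}
\def\gr{\mathop{\mathrm{gr}}\nolimits}
\def\rk{{\mathrm{rk}}}
\def\res{{\mathrm{res}}}
\def\Alt{{\mathrm{Alt}}}
\def\Hom{{\mathrm{Hom}}}
\def\End{{\mathrm{End}}}
\def\Lap{{\mathcal L}}
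\def\cO{{\mathcal O}}
\def\cA{{\mathcal A}}
\def\ps{{\mathsf p}}

\begin{document}

\title{The Chevalley and Harish-Chandra theorems\\ in the Verlinde category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The conjugation invariants of $\gl(X)$ and the centre of its enveloping algebra are determined for every object $X$ of the Verlinde category $\Ver$, $p\geq 5$. The centre is generated by the $p$-centre and the coefficients of a Capelli determinant, and it is free over the $p$-centre with an explicit basis. The images of the Chevalley and Harish-Chandra homomorphisms are described. The role of the polynomial functions on a Cartan subalgebra is taken by a tensor product of quantum cohomology rings of Grassmannians.
\end{abstract}
\medskip
\noindent MSC: 18M05; 17B35; 17B50; 13A50

\noindent Keywords: Verlinde category; adjoint invariants; Chevalley restriction; Harish-Chandra homomorphism; $p$-centre

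\section{Introduction}\label{sec:intro}

The polynomial functions of a square matrix that are invariant under conjugation are generated by the coefficients of the characteristic polynomial. Restriction to diagonal matrices identifies them with the symmetric polynomials. In characteristic zero, the Harish-Chandra homomorphism gives a parallel description of the centre of $U(\gl_n)$. In characteristic $p$ the centre is larger: it is generated by the invariants of the group together with the $p$-centre, and it is free of rank $p^n$ over the latter. Results of this kind go back to Veldkamp \cite{veldkamp} and Kac--Weisfeiler \cite{kw}; see \cite{pt} for $\gl_n$.

Throughout, $\kk$ is an algebraically closed field of characteristic $p\geq 5$. The Verlinde category $\Ver$ is the semisimplification of the category of representations of ${\mathbb Z}/p$ over $\kk$. Its simple objects $L_1=\one,L_2,\ldots,L_{p-1}$ are the images of the Jordan blocks of the indicated sizes. The objects $L_1$ and $L_{p-1}$ span the category of super vector spaces, and the other simple objects are not invertible. (For $p=2,3$ one obtains only vector spaces and super vector spaces.) By \cite{ceo}, every Frobenius exact symmetric tensor category of moderate growth has a fibre functor to $\Ver$. This makes the group schemes $GL(X)$, $X\in\Ver$, the basic examples in the representation theory of such categories.

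We solve the following problem for all $X\in\Ver$: {\it find the conjugation invariants of $\gl(X)$, the centre of $U(\gl(X))$, and the images of the Chevalley and Harish-Chandra maps.}

The groups $GL(X)$ and their simple modules were studied by Venkatesh \cite{v1}, \cite{v2}, who treated simple $X$ in detail (see also \cite{cen}). Their highest weight theory was developed by Utiralova \cite{ut}. The symmetric powers of the objects $L_m$ were decomposed in \cite{eov}. When $X$ is a super vector space, generators of the conjugation invariants were found by Grishkov, Marko and Zubkov \cite{gmz}. To our knowledge, neither the invariants nor the centre had been determined for general $X$. The usual argument through Schur--Weyl duality is not available: already for supergroups in characteristic $p$, permutations need not span the tensor invariants \cite{ceko}.

We first construct a free submodule of the invariants that has the right rank, and then show that no denominators are needed. For the second step we restrict to block diagonal matrices. There the radial part of the Laplace operator and the multiplications by traces generate an action of the current algebra $\fsl_p(\kk[t])$ on a tensor product of exterior powers of $\kk^p$. Stability under this action forces the required divisibility.

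The radial part formula is a version of Harish-Chandra's \cite{hc}, and singling out a ring by its stability under such an operator is an idea familiar from quasi-invariants \cite{cv}. Exterior powers of a $p$-dimensional space also occur in \cite{ut}, in a categorical action of $\widehat{\fsl}_p$. The combinatorics of our basis is close to that of \cite{gp}, \cite{bo} and \cite{cl}, although no results of these three papers are used.

\section{Main results}\label{sec:main}

We work in the ind-completion of $\Ver$, and identify vector spaces with direct sums of copies of $\one$. For an object $V$ we write $V=V_0\oplus V_{\neq 0}$, where $V_0=\Hom(\one,V)$. Fix
\[X=X_1\oplus\cdots\oplus X_k,\qquad X_i=L_{m_i},\qquad m_1\geq\cdots\geq m_k,\qquad n=m_1+\cdots+m_k.\]
There is no restriction on the size of $n$ or $k$ relative to $p$. Let $k_m$ be the multiplicity of $L_m$ in $X$. Put $G=GL(X)$ and $\g=\gl(X)=X\otimes X^*$. Then $\g_0=\End(X)=\prod_m M_{k_m}(\kk)$. The underlying ordinary group of $G$ is $G_0=\prod_m GL_{k_m}$, with Weyl group $W=\prod_m S_{k_m}$.

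We identify $\g^*$ with $\g$ by the trace form. The coordinate ring of $\g$ is
\[S=S(\g^*)=\kk[\g_0]\otimes S(\g^*_{\neq 0}).\]
Denote by $S^{\g}$ and $S^G$ the largest subobjects on which $\g$, respectively $G$, acts trivially. Let $F=\{f^p\mid f\in\kk[\g_0]\}\subset S^{\g}$. The algebra $F^{G_0}$ is a polynomial ring in $k$ variables, namely the $p$th powers of the characteristic coefficients of the blocks of $\g_0$.

Next we define a determinant. Following \cite[Section 2.3]{ceo}, let $\Alt^jY$ be the image of the antisymmetrizer $\sum_{\sigma\in S_j}{\mathrm{sgn}}(\sigma)\sigma$ on $Y^{\otimes j}$. Decomposing tensor powers into induced $S_j$-objects gives $\Alt^j(Y\oplus Y')\cong\bigoplus_i\Alt^iY\otimes\Alt^{j-i}Y'$. As $L_m$ is the image of a representation of dimension $m<p$, we have $\Alt^mL_m\cong\one$, and $\Alt^jL_m=0$ for $j>m$. So $\Alt^nX$ lies in the sum of those $X_{i_1}\otimes\cdots\otimes X_{i_n}$ in which every index $i$ occurs $m_i$ times, and projection to $X_1^{\otimes m_1}\otimes\cdots\otimes X_k^{\otimes m_k}$ gives
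\begin{equation}\label{eq:top}
\Alt^nX\cong\Alt^{m_1}X_1\otimes\cdots\otimes\Alt^{m_k}X_k\cong\one.
\end{equation}
If $\cA$ is a commutative algebra and $y$ is an $\cA$-linear endomorphism of $\cA\otimes X$, then $y^{\otimes n}$ acts on $\cA\otimes\Alt^nX$ by an element $\det y\in\cA_0$, which is multiplicative in $y$. For the generic matrix $x\in(S\otimes\g)_0$ we obtain the {\it characteristic polynomial}
\[P_X(u)=\det(u-x)=u^n-c_1u^{n-1}+\cdots+(-1)^nc_n,\qquad c_j\in S^G.\]
Put $\Lambda_n=\kk[u_1,\ldots,u_n]^{S_n}$, and let $\chi:\Lambda_n\to S^G$ be the homomorphism sending the $j$th elementary symmetric polynomial to $c_j$.

Our basis is indexed by the set $\Omega$ of $0$--$1$ matrices with rows $1,\ldots,k$, columns $0,\ldots,p-1$, and row sums $m_1,\ldots,m_k$. Thus $|\Omega|=\prod_i\binom{p}{m_i}$. Given $\omega\in\Omega$, let $m_{ic}$ be the number of ones of row $i$ in the columns $\geq c$. For each column $c$ order the rows by
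\[i\prec_c j\quad\Longleftrightarrow\quad m_{ic}>m_{jc},\ \mbox{ or }\ m_{ic}=m_{jc}\mbox{ and }i<j.\]
Let $\rk_c(i)$ be the number of rows preceding $i$ in this order. The $n$ integers $c+p\,\rk_c(i)$, where $\omega_{ic}=1$, are distinct. List them as $\alpha_1<\cdots<\alpha_n$ and put
\[b_\omega=\det(u_a^{\alpha_b})/\Delta\in\Lambda_n,\qquad \Delta=\prod_{a<b}(u_b-u_a).\]
This is a Schur polynomial of degree $d(\omega)=\alpha_1+\cdots+\alpha_n-\binom n2$.

\begin{theorem}\label{thm:inv}
The elements $\chi(b_\omega)$, $\omega\in\Omega$, form a basis of $S^{\g}$ over $F$, and a basis of $S^G$ over $F^{G_0}$. In particular, $S^G$ is generated by $c_1,\ldots,c_n$ and the $k$ generators of $F^{G_0}$. It is a Cohen--Macaulay ring of dimension $k$, with Hilbert series
\[\frac{\sum_{\omega\in\Omega}q^{d(\omega)}}{\prod_{m=1}^{p-1}\prod_{s=1}^{k_m}(1-q^{ps})}.\]
\end{theorem}

The analogue of the diagonal matrices is $\ft=\bigoplus_i\gl(X_i)$, which is usually not abelian. Let $H_m$ be the universal commutative $\kk[t]$-algebra over which there is a factorization
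\[u^p-t=P(u)Q(u),\qquad P,Q\mbox{ monic},\qquad \deg P=m.\]
Put $M=H_{m_1}\otimes_{\kk}\cdots\otimes_{\kk}H_{m_k}$, and write $t_i,P_i,Q_i$ for the data of the $i$th factor. Let $R=\kk[t_1,\ldots,t_k]$, and let $z_i\in\ft_0^*$ be the basis dual to the identity maps $\epsilon_i$ of the $X_i$.

\begin{theorem}\label{thm:chev}
There is an isomorphism $M\cong S(\ft^*)^{\ft}$ with $t_i\mapsto z_i^p$ and $P_i\mapsto P_{X_i}$. Restriction from $\g$ to $\ft$ maps $S^G$ isomorphically onto the subalgebra of $M$ generated by $R^W$ and the coefficients of $P_1(u)\cdots P_k(u)$.
\end{theorem}

Finally let $U=U(\g)$. Its centre $U^{\g}$ is the largest subobject commuting with $\g$. It contains the {\it $p$-centre} $Z_p$, generated by the elements $y^p-y^{[p]}$, where $y\in\g_0$ and $y^{[p]}$ is the $p$th power in $\End(X)$. Put $\fn^+=\bigoplus_{i<j}X_i\otimes X_j^*$ and $\fn^-=\bigoplus_{i>j}X_i\otimes X_j^*$. The {\it Harish-Chandra homomorphism} $\gamma:U^G\to U(\ft)$ is the projection along $\fn^-U+U\fn^+$. In Lemma~\ref{lemma:capelli} we construct a {\it Capelli determinant}
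\[C_X(u)=u^n-C_1u^{n-1}+\cdots+(-1)^nC_n,\qquad C_j\in U^G.\]
Let $\widetilde\chi:\Lambda_n\to U^G$ send the elementary symmetric polynomials to the $C_j$.

\begin{theorem}\label{thm:centre}
The elements $\widetilde\chi(b_\omega)$, $\omega\in\Omega$, form a basis of the centre of $U$ over $Z_p$, and a basis of $U^G$ over $Z_p^{G_0}$. Thus the centre is generated by $Z_p$ and $C_1,\ldots,C_n$, and has rank $\prod_i\binom{p}{m_i}$ over $Z_p$. The map $\gamma$ is injective. Its image is generated by $\kk[\epsilon_1^p-\epsilon_1,\ldots,\epsilon_k^p-\epsilon_k]^W$ and the coefficients of
\[\prod_{i=1}^kC_{X_i}(u+m_1+\cdots+m_{i-1}).\]
\end{theorem}

\section{Proofs}\label{sec:proofs}

We use the following known results.
\begin{itemize}
\item[(A)] $S^jL_m=0$ if $m\geq 2$ and $j>p-m$; see \cite[Section 2]{v2}. Hence $S$ is the tensor product of $F$ with an object of finite length, as an $F$-module.
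\item[(B)] The representations of $G$ in $\Ver$ are equivalent to those of the Harish-Chandra pair $(G_0,\g)$ \cite{v1}. Hence $V^G=(V^{\g})^{G_0}$ for every $G$-module $V$.
\item[(C)] The Poincar\'e--Birkhoff--Witt theorem holds for $\gl(X)$ and its Lie subalgebras \cite{etingof}.
\item[(D)] We have $\gl(L_m)=\one\oplus\fs$, where $\fs=\fsl(L_m)$ and $\fs_0=0$. The group scheme $SL(L_m)$ has coordinate ring $U(\fs)^*$. Its representations that are compatible with the action of the fundamental group of $\Ver$ form a semisimple tensor category. The simple objects are indexed by the partitions with at most $m-1$ rows, at most $p-m$ columns, and size divisible by $m$ \cite{v2}.
\end{itemize}

Let $\nabla:S\to S\otimes\g$ be the de Rham differential, and let $\dv:S\otimes\g\to S$ be $\nabla\otimes{\mathrm{id}}$ followed by the trace form. The Laplace operator $\Lap=\dv\circ\nabla$ is $F$-linear and $G$-equivariant. On $\Lambda_n$ we have the operator $\Lap_nf=\Delta^{-1}\sum_a\partial_a^2(\Delta f)$, where $\partial_a=\partial/\partial u_a$. Write $\ps_j=\sum_au_a^j$.

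\begin{lemma}\label{lemma:laplace}
We have $\chi(\ps_j)=\tr x^j$ for $j\geq 0$, and $\Lap\circ\chi=\chi\circ\Lap_n$.
\end{lemma}
\begin{proof}
The differential of $\det$ at the identity is a $G_0$-invariant morphism $\g\to\one$, taking the value $m_i$ on $\epsilon_i$. So it is the trace. By multiplicativity, for a formal variable $\zeta$ we get
\begin{equation}\label{eq:jacobi}
\nabla\det(1-\zeta x)=-\zeta\det(1-\zeta x)\,(1-\zeta x)^{-1}.
\end{equation}
Pairing this with $x$ gives the Newton identities, whence $\chi(\ps_j)=\tr x^j$ for $j\geq 1$. For $j=0$ both sides equal $\dim X=n$ in $\kk$.

Put $D=\prod_{s=1}^r\prod_a(1-\zeta_su_a)$ and $\phi(u)=-\sum_s\zeta_s/(1-\zeta_su)$. As $r$ varies, the coefficients of $D$ span $\Lambda_n$. Since $\sum_a\partial_a^2\Delta=0$, we have
\begin{equation}\label{eq:radial}
\Lap_nD=D\Big(\sum_a\phi(u_a)^2+\sum_a\phi'(u_a)+\sum_{a\neq b}\frac{\phi(u_a)-\phi(u_b)}{u_a-u_b}\Big).
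\end{equation}
On the other hand $\nabla\chi(D)=\chi(D)\phi(x)$ by (\ref{eq:jacobi}), so
\[\Lap\chi(D)=\chi(D)\big(\tr\phi(x)^2+\dv\phi(x)\big).\]
The divergence of $x^j$ is the trace of the endomorphism $y\mapsto\sum_{a+b=j-1}x^ayx^b$ of $S\otimes X\otimes X^*$, that is, $\sum_{a+b=j-1}\tr x^a\tr x^b$. The contribution of a monomial $u^j$ of $\phi$ to the last two sums in (\ref{eq:radial}) is $\sum_{a+b=j-1}\ps_a\ps_b$. Hence $\chi(\Lap_nD)=\Lap\chi(D)$.
\end{proof}

The next three statements concern the ordinary ring $M$. We recall the description of $H_m$ by exterior powers, cf.\ \cite{lt}. For a monic polynomial $P$ of degree $m$, let $[g_1,\ldots,g_m]_P$ be the determinant of the coefficients of the remainders of $g_1,\ldots,g_m$ modulo $P$. For $P=\prod_{a\leq m}(u-u_a)$ it is the quotient of $\det(g_b(u_a))$ by the Vandermonde determinant, so it gives an isomorphism $\bigwedge^m_{\kk[t]}\kk[t,u]\cong\Lambda_m[t]$. The wedges having a factor divisible by $u^p-t$ span an ideal of $\Lambda_m[t]$. This ideal is generated by the coefficients of the remainder of $u^p-t$ modulo $P$: these coefficients are such wedges, and all such wedges vanish modulo them. Therefore
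\[H_m\cong{\textstyle\bigwedge^m_{\kk[t]}}\,\kk[u],\qquad\mbox{where }t\mbox{ acts on }\kk[u]\mbox{ as }u^p.\]
So $H_m$ has the $\kk[t]$-basis $s_A=[u^c:c\in A]_P$, where $A\subset\{0,\ldots,p-1\}$ and $|A|=m$. Note that $s_{\{0,\ldots,m-1\}}=1$. Viewing the rows of $\omega\in\Omega$ as such subsets, we get an $R$-basis $s_\omega$ of $M$. We write $w=\sum w_\omega s_\omega$ for $w\in M$. All these rings are graded, with $\deg u=1$ and $\deg t=p$.

Let $\psi:\Lambda_n\to M$ send the coefficients of $\prod_a(u-u_a)$ to those of $P_1\cdots P_k$. For $i<j$ let $\delta_{ij}$ and $\delta'_{ij}$ be the determinants of multiplication by $P_i$ and by $Q_i$ on $M[u]/(P_j)$. Then
\begin{equation}\label{eq:resultant}
\delta_{ij}\delta'_{ij}=(t_j-t_i)^{m_j},
\end{equation}
so $\delta=\prod_{i<j}\delta_{ij}$ is not a zero divisor. Identify $\bigwedge^n_{\kk}\kk[u]$ with $\Delta\Lambda_n$, and define an $R$-linear map
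\[\Phi:R\otimes{\textstyle\bigwedge^n_{\kk}}\kk[u]\to M,\qquad\Phi(\Delta f)=\delta\psi(f).\]
By the Laplace expansion of $\det(g_b(u_a))$,
\begin{equation}\label{eq:expansion}
\Phi(g_1\wedge\cdots\wedge g_n)=\sum\pm\prod_{i=1}^k[g_b:b\in I_i]_{P_i}.
\end{equation}
Here the sum runs over the decompositions $\{1,\ldots,n\}=I_1\sqcup\cdots\sqcup I_k$ with $|I_i|=m_i$, and the signs are those of the corresponding shuffles.

The Lie algebra $\End_{\kk[t]}\kk[u]=\gl_p(\kk[t])$ acts on each $H_m$. Denote by $\rho_i$ its action on the $i$th factor of $M$, and put $\rho=\sum_i\rho_i$. These operators are $R$-linear, and $\rho_i(tT)=t_i\rho_i(T)$. The operator $\rho(u^j)$ is multiplication by $\psi(\ps_j)$. By (\ref{eq:expansion}), $\Phi$ intertwines the natural action on $\bigwedge^n_{\kk}\kk[u]$ with $\rho$. In particular, with $\partial=d/du$,
\begin{equation}\label{eq:intertwine}
\rho(\partial^2)(\delta\psi(f))=\delta\psi(\Lap_nf)\qquad(f\in\Lambda_n).
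\end{equation}

\begin{lemma}\label{lemma:current}
The operators $\partial^2$ and $u^a$ $(a\geq0)$ generate $\fsl_p(\kk[t])$ as a Lie algebra over $\kk$.
\end{lemma}
\begin{proof}
They are traceless, so the Lie algebra ${\mathfrak a}$ that they generate lies in $\fsl_p(\kk[t])$. The operators $u^a\partial^b$ with $b<p$ form a $\kk$-basis of $\gl_p(\kk[t])$. Modulo operators of order less than $b$,
\[[\partial^2,u^{a+1}\partial^{b-1}]\equiv2(a+1)u^a\partial^b,\qquad
[u^2\partial,u^{a-1}\partial^b]\equiv(a-1-2b)u^a\partial^b.\]
Suppose that ${\mathfrak a}$ contains all operators of order less than $b$, where $1\leq b\leq p-1$. The first formula gives $u^a\partial^b\in{\mathfrak a}$ if $p\nmid a+1$. In particular $u^2\partial\in{\mathfrak a}$, as $p\geq5$. The second formula then gives the remaining $a$, unless $b=p-1$. Thus ${\mathfrak a}+\kk[t]u^{p-1}\partial^{p-1}=\gl_p(\kk[t])$. Since $u^{p-1}\partial^{p-1}$ has trace $-1$, the claim follows.
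\end{proof}

Order $\Omega$ as follows. Read the entries of a matrix column by column from the left, reading column $c$ in the order $\prec_c$. Compare the resulting words lexicographically, with $1$ coming before $0$. The order $\prec_c$ depends only on the columns to the left of $c$. Hence the word determines the matrix, and we get a total order. Put
\[\pi_\omega=\prod_{(i,c):\ \omega_{ic}=1}\ \prod_{l\prec_ci}(t_i-t_l)\in R.\]

\begin{lemma}\label{lemma:key}
Let $N\subset\delta M$ be an $R$-submodule stable under $\rho(\fsl_p(\kk[t]))$. Let $0\neq w\in N$, and let $\omega$ be the least index with $w_\omega\neq0$. Then $\pi_\omega$ divides $w_\omega$.
\end{lemma}
\begin{proof}
Fix $i<j$ and put $h=t_j-t_i$. It suffices to prove the divisibility in the localization $\cO=R_{(h)}$. Put $N'=\cO N$. The polynomials $(t-t_i)(t-t_j)$ and $\prod_{l\neq i,j}(t-t_l)$ are comaximal in $\cO[t]$. So there is $g\in\cO[t]$ with $g(t_i)=g(t_j)=1$, and $g(t_l)=0$ for all other $l$. Using $g$ and $(t-t_i)g$, we see that $N'$ is stable under
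\[\rho_{ij}(T)=\rho_i(T)+\rho_j(T)\quad\mbox{and}\quad h\rho_j(T),\qquad T\in\fsl_p(\kk).\]
We write $e_{ab}$ for the matrix unit sending $u^b$ to $u^a$.

\smallskip
{\it Step 1. Let $v\in N'$, and let $\eta\in\Omega$ have $i$th row $A$ and $j$th row $B$, where $B\subset A$. Then $h^{m_j}$ divides $v_\eta$.}

Each basis vector of $M$ is an eigenvector for the traceless diagonal matrices acting by $\rho_{ij}$. Its weight is given by the sum $\mu\in\{0,1,2\}^p$ of its $i$th and $j$th rows. Different $\mu$ give different weights, because $p\geq5$ and $\sum_c\mu_c$ is fixed. If $B\subset A$, then $(A,B)$ is the only pair with its $\mu$. Hence $N'$ contains the component $s_A\otimes s_B\otimes v'$ of $v$, where $v'$ is an $\cO$-linear combination of basis vectors of the other factors of $M$.

If $\mu_b>\mu_a$, then $\rho_{ij}(e_{ab})^{\mu_b-\mu_a}$ interchanges $a$ and $b$ in both $A$ and $B$, up to a factor $\pm1$ or $\pm2$. By such moves we can make $A$ and $B$ initial segments. Thus $1\otimes1\otimes v'\in N'\subset\delta_{ij}\cO M$, and (\ref{eq:resultant}) gives
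\[\delta'_{ij}\otimes v'\in h^{m_j}\cO M.\]
Consider the homomorphism $H_{m_i}\otimes H_{m_j}\to H_{m_j}/(t_j)$ with $t_i\mapsto0$, $P_i\mapsto u^{m_i}$ and $Q_i\mapsto u^{p-m_i}$. It kills $h$, and sends $\delta'_{ij}$ to $[u^{p-m_i},\ldots,u^{p-m_i+m_j-1}]_{P_j}$. This is a basis vector, since $m_j\leq m_i$. So some coordinate of $\delta'_{ij}$ is a unit of $\cO$, and all coordinates of $v'$ are divisible by $h^{m_j}$.

\smallskip
{\it Step 2. A matching of columns.}

From now on $A$ and $B$ are the $i$th and $j$th rows of $\omega$. Call a column $c$ {\it inverted} if exactly one of the rows $i,j$ has a one there, and it is the later of the two with respect to $\prec_c$. Let $\ell$ be the number of inverted columns. The exponent of $h$ in $\pi_\omega$ is $|A\cap B|+\ell$.

Put $\theta_c=m_{ic}-m_{jc}+\frac12$ for $0\leq c\leq p$. This sequence has steps $0,\pm1$ and ends at $\theta_p=\frac12$. We have $i\prec_cj$ if and only if $\theta_c>0$. So $c$ is inverted if and only if $|\theta_{c+1}|=|\theta_c|+1$. In that case the sequence must later return to $\theta_c$. Let $c'>c$ be the first column with $\theta_{c'+1}=\theta_c$. Then $\theta_{c'}=\theta_{c+1}$, so $c'$ is not inverted. Moreover $c'$ determines $c$, as the previous crossing of the same interval. We obtain $\ell$ disjoint pairs $\{c,c'\}$, each consisting of a column $a_s\in A\setminus B$ and a column $b_s\in B\setminus A$, where $s=1,\ldots,\ell$.

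For $K\subset\{1,\ldots,\ell\}$ let $\omega^K\in\Omega$ arise from $\omega$ by interchanging the entries of rows $i$ and $j$ in the columns $a_s,b_s$ with $s\in K$. If $K\neq\emptyset$, the first column that changes is inverted, and there a one moves to an earlier row. So $\omega^K<\omega$, and $w_{\omega^K}=0$.

\smallskip
{\it Step 3. The divisibility.}

Let $r=|B\setminus A|\leq|A\setminus B|$. Extend the pairs above to $r$ disjoint pairs $a_s\in A\setminus B$, $b_s\in B\setminus A$. Put
\[v=\prod_{s\leq\ell}\rho_{ij}(e_{a_sb_s})\prod_{s>\ell}\big(h\rho_j(e_{a_sb_s})\big)\,w\in N'.\]
Let $\eta$ be obtained from $\omega$ by replacing $B$ with $(A\cap B)\cup\{a_1,\ldots,a_r\}\subset A$. Then
\[v_\eta=h^{r-\ell}\sum_K\pm w_{\omega^K}=\pm h^{r-\ell}w_\omega.\]
By Step 1, $w_\omega$ is divisible by $h^{m_j-r+\ell}=h^{|A\cap B|+\ell}$, as required.
\end{proof}

\begin{proposition}\label{prop:largest}
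The elements $\psi(b_\omega)$, $\omega\in\Omega$, form an $R$-basis of $R\psi(\Lambda_n)$. Every $R$-submodule $N\subset\delta M$ that is stable under $\rho(\partial^2)$ and all $\rho(u^j)$ is contained in $\delta R\psi(\Lambda_n)$.
\end{proposition}
\begin{proof}
The module $\delta R\psi(\Lambda_n)$ is the image of $\Phi$, so it is stable, and we may assume that $N$ contains it. By Lemma~\ref{lemma:current}, Lemma~\ref{lemma:key} applies to $N$. For $\omega\in\Omega$ put
\[\beta_\omega=\bigwedge_{(i,c):\ \omega_{ic}=1}\Big(u^c\prod_{l\prec_ci}(u^p-t_l)\Big)\in R\otimes{\textstyle\bigwedge^n_{\kk}}\kk[u].\]
By (\ref{eq:expansion}), $\Phi(\beta_\omega)$ is a signed sum over the ways of moving the ones of $\omega$ within their columns so as to obtain a matrix of $\Omega$. A one that goes from $(i,c)$ to $(j,c)$ contributes the factor $\prod_{l\prec_ci}(t_j-t_l)$, which vanishes if $j\prec_ci$. So in a non-zero term, ones move only to later rows. If anything moves, look at the first column where this happens, and at the first row whose one moves. The new matrix has a zero there, and agrees with $\omega$ before this position. Therefore
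\[\Phi(\beta_\omega)\in\pm\pi_\omega s_\omega+\sum_{\eta>\omega}Rs_\eta.\]
These elements are linearly independent over $R$. By Lemma~\ref{lemma:key}, the first non-zero coordinate of any element of $N$ can be removed by subtracting a multiple of one of them. Hence they form a basis of $N$, and $N=\delta R\psi(\Lambda_n)$.

Finally, $\beta_\omega\equiv\pm\Delta b_\omega$ modulo $t_1,\ldots,t_k$. By the graded Nakayama lemma, the $|\Omega|$ elements $\delta\psi(b_\omega)$ also generate the free module $N$ of rank $|\Omega|$. So they form a basis.
\end{proof}

We return to $\Ver$. For an object $V$, let $\overline S(V)$ be the quotient of $S(V)$ by the $p$th powers of the elements of $V_0$. We shall use twice that
\begin{equation}\label{eq:constants}
\mbox{the differential }\overline S(V)\to\overline S(V)\otimes V\mbox{ is injective in positive degrees.}
\end{equation}
Indeed, a decomposition of $V$ into simple objects gives a multigrading of $\overline S(V)$ in which all partial degrees are less than $p$, by (A). The Euler operator of each summand factors through the differential, and (\ref{eq:constants}) follows.

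\begin{lemma}\label{lemma:simple}
Let $X=L_m$, $\fs=\fsl(L_m)$ and $z=z_1$. Then $S(\fs^*)^{\fs}$ is a vector space of dimension $\frac1p\binom pm$, and there is an isomorphism $H_m\cong S^{\g}$ with $t\mapsto z^p$ and $P\mapsto P_X$.
\end{lemma}
\begin{proof}
The first claim is clear if $\fs=0$. Otherwise we use the category in (D). There are $\binom{p-1}{m-1}$ partitions in an $(m-1)\times(p-m)$ rectangle. Rotation of the affine Dynkin diagram permutes them, and shifts the size by $p-m$ modulo $m$. As $p-m$ is prime to $m$, the number of simple objects is $\frac1m\binom{p-1}{m-1}=\frac1p\binom pm$.

By (C) and semisimplicity, $S(\fs^*)\cong U(\fs)$ under the adjoint action. By Tannakian reconstruction \cite{deligne}, the dual of $U(\fs)$ is $\bigoplus_VV\otimes V^*$, summed over the simple objects. So the unit object occurs $\frac1p\binom pm$ times in $S(\fs^*)$. On $S(\fs^*)^{\fs}$ the group $SL(L_m)$ acts trivially, hence so does the fundamental group, and this object is a sum of copies of $\one$. This proves the first claim. It follows that $S^{\g}=\kk[z]\otimes S(\fs^*)^{\fs}$ is free of rank $\binom pm$ over $F=\kk[z^p]$.

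Let $X'=X\otimes L_{p-1}\cong L_{p-m}$. The natural isomorphism of algebras $\gl(X)\cong\gl(X')$ multiplies the trace by $\dim L_{p-1}=-1$. By (\ref{eq:jacobi}), the coefficients of $P_XP_{X'}$ are killed by $\nabla$. They have degree at most $p$, so they lie in $\kk[z^p]$ by (\ref{eq:constants}). Restricting to scalar matrices, we find
\[P_X(u)P_{X'}(u)=(u-z)^p=u^p-z^p.\]
Thus we get a graded homomorphism $\iota:H_m\to S^{\g}$ with $\iota\circ\psi=\chi$.

In the present case $\delta=1$, and $\psi$ is surjective by (\ref{eq:expansion}). By Lemma~\ref{lemma:laplace} and (\ref{eq:intertwine}), $\iota$ intertwines $\rho(\partial^2)$ with $\Lap$. So by Lemma~\ref{lemma:current}, the kernel of the ring homomorphism
\[{\textstyle\bigwedge^m}\kk^p=H_m/tH_m\to S^{\g}/z^pS^{\g}\]
is a proper $\fsl_p(\kk)$-submodule. The module $\bigwedge^m\kk^p$ is simple, since the $s_A$ have distinct weights and are connected by the $e_{ab}$. So this map is injective, and hence bijective by comparing dimensions. By the graded Nakayama lemma $\iota$ is surjective. It is then an isomorphism, both sides being free of the same rank.
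\end{proof}

Taking tensor products, we obtain the first assertion of Theorem~\ref{thm:chev}. From now on we identify $M$ with $S(\ft^*)^{\ft}$.

\begin{lemma}\label{lemma:rank}
For any $X$, the object $S^{\g}$ is a vector space, and its rank over $F$ is at most $|\Omega|$.
\end{lemma}
\begin{proof}
The object $S^{\g}$ is the kernel of the $F$-linear morphism $\alpha=\ad x\circ\nabla:S\to S\otimes\g$. For each simple $L$, the functor $\Hom(L,-)$ turns $\alpha$ into a map of free $F$-modules of finite rank. The rank of the kernel of such a map is at most the dimension of the kernel at any closed point. So it suffices to find one point where the kernel of $\alpha$ is a vector space of dimension at most $|\Omega|$.

Take the point $\sum_i\lambda_i\epsilon_i\in\g_0$, with distinct $\lambda_i\in\kk$. Write $\g=\ft\oplus\fm$, where $\fm=\fn^+\oplus\fn^-$. The fibre of $S$ at this point is
\[\cA\otimes\overline S(\fm^*),\qquad\cA=S(\ft^*)/(z_i^p-\lambda_i^p\mid 1\leq i\leq k).\]
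Grade it by the degree in $\fm^*$. Then $\alpha$ has components of degrees $-1,0,1$. The first of them is $\ad x_{\ft}\circ\nabla_{\fm}$, where $x_{\ft}$ is the generic element of $\ft$, and $\nabla_{\fm}$ is the differential of $\overline S(\fm^*)$.

The algebra $\cA$ has a nilpotent ideal with quotient $\one$. Modulo this ideal, $\ad x_{\ft}$ acts on $X_i\otimes X_j^*$ by $\lambda_i-\lambda_j$. So $\ad x_{\ft}$ is invertible on $\cA\otimes\fm$. By (\ref{eq:constants}), the lowest component of $\alpha$ is injective in positive degrees. Therefore the kernel of $\alpha$ meets the part of positive degree trivially, and restriction to $\ft$ embeds it into $\cA^{\ft}$. By Lemma~\ref{lemma:simple}, $\cA^{\ft}$ is a vector space of dimension $\prod_i p\cdot\frac1p\binom p{m_i}=|\Omega|$.
\end{proof}

\begin{proofof}{Theorems~\ref{thm:inv} and \ref{thm:chev}}
By a {\it slice} we mean an affine subspace $g(\nu+\ft_0)g^{-1}$ of $\g_0$, where $g\in G_0$ and $\nu\in\fn^+_0$. The slices cover $\g_0$, and the conjugates of any one slice are dense. To $(g,\nu)$ we attach the homomorphism $\res:S\to S(\ft^*)$ given by $x\mapsto g(\nu+x_{\ft})g^{-1}$. On $F$ it is restriction to the slice, so $\res(F)\subset R$. A one-parameter subgroup of $G_0$ centralizes $\ft$ and contracts $\nu$ to zero. Hence the restriction of $\res$ to $S^G$ does not depend on $(g,\nu)$, and (\ref{eq:top}) gives
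\begin{equation}\label{eq:res}
\res\circ\chi=\psi.
\end{equation}

If $\sum a_\omega\chi(b_\omega)=0$ with $a_\omega\in F$, then by (\ref{eq:res}) and Proposition~\ref{prop:largest} the $a_\omega$ vanish on every slice. So the $\chi(b_\omega)$ form a basis of a free $F$-submodule $I\subset S^{\g}$. By Lemma~\ref{lemma:rank}, the finitely generated module $S^{\g}/I$ is torsion. Its annihilator is a non-zero $G_0$-stable ideal of $F$.

Fix a slice. Since its conjugates are dense, the annihilator contains an element $d$ with $\res(d)\neq0$. For $f\in S^{\g}$ write $f=\sum a_\omega\chi(b_\omega)$, with $a_\omega$ in the fraction field of $F$. Then $da_\omega\in F$, and
\begin{equation}\label{eq:denominator}
\res(d)\,\res(f)=\sum_\omega\res(da_\omega)\,\psi(b_\omega).
\end{equation}
The action of $\ft$ on the free $R$-module $S(\ft^*)$ is $R$-linear, so this shows that $\res(f)\in M$. By Lemma~\ref{lemma:laplace} we have $d\,\Lap f=\sum da_\omega\chi(\Lap_nb_\omega)$. Apply $\res$ and multiply by $\delta$. Using (\ref{eq:intertwine}) and (\ref{eq:denominator}), and cancelling $\res(d)$, we get
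\[\delta\,\res(\Lap f)=\rho(\partial^2)\big(\delta\,\res(f)\big).\]
Also $\delta\,\res(f\tr x^j)=\rho(u^j)(\delta\,\res(f))$. Hence Proposition~\ref{prop:largest} applies to $N=\delta R\,\res(S^{\g})$, and shows that $\res(f)$ is an $R$-linear combination of the $\psi(b_\omega)$. By (\ref{eq:denominator}), $\res(d)$ divides $\res(da_\omega)$.

Write $a_\omega=a'/a''$ in lowest terms in the polynomial ring $F$. Then $a''$ divides $d$, and it follows that $\res(a'')$ divides $\res(a')$. This holds for every slice. So every zero of $a''$ in $\g_0$ is a zero of $a'$, and $a''$ is constant by the Nullstellensatz. Thus $S^{\g}=I$.

By (B), $S^G=I^{G_0}=\bigoplus_\omega F^{G_0}\chi(b_\omega)$, and the other claims of Theorem~\ref{thm:inv} follow. Restriction to $\ft$ maps $F^{G_0}$ isomorphically onto $R^W$, and maps the $\chi(b_\omega)$ to the $R$-independent elements $\psi(b_\omega)$. So it is injective on $S^G$, with image $R^W\psi(\Lambda_n)$.
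\end{proofof}

We identify $\gr U$ with $S$, using (C) and the trace form. Let $E\in(U\otimes\g)_0$ be the canonical element of the trace form; its symbol is $x$. The algebra $(U\otimes\g^{\otimes n})_0$ acts on $U\otimes X^{\otimes n}$ by endomorphisms of right $U$-modules. It contains copies $E_1,\ldots,E_n$ of $E$, and the transpositions $(a\,b)$ of the tensor factors. As in \cite{as}, put
\[y_a=E_a+\sum_{b<a}(b\,a).\]

\begin{lemma}\label{lemma:capelli}
The operator $\prod_{a=1}^n(u-y_a)$ acts on $U\otimes\Alt^nX\cong U$ as left multiplication by a polynomial $C_X(u)$ with coefficients in $U^G$. The coefficient $C_j$ has filtration degree at most $j$, and its image in $\gr_jU$ is $c_j$. Moreover,
\[\gamma(C_X(u))=\prod_{i=1}^kC_{X_i}(u+m_1+\cdots+m_{i-1}).\]
\end{lemma}
\begin{proof}
The defining relations of $U$ say that $[E_a,E_b+(a\,b)]=0$ for $a\neq b$. Hence the $y_a$ commute. The transposition $\sigma=(a\ a+1)$ satisfies $\sigma y_a\sigma=y_{a+1}-\sigma$ and commutes with the other $y_b$. So it commutes with $y_a+y_{a+1}$ and with $y_ay_{a+1}$. Therefore $\prod_a(u-y_a)$ commutes with $S_n$, and preserves $U\otimes\Alt^nX$. This defines $C_X(u)$. The $y_a$ are $G$-equivariant and $G$ acts on $\Alt^nX$ by a character, so the coefficients are invariant. Passing to symbols replaces $\prod_a(u-y_a)$ by $(u-x)^{\otimes n}$, which proves the second claim.

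The operator $\sum_{b<a}(b\,a)$ commutes with $E_{a+1},\ldots,E_n$, and acts on $\Alt^nX$ by $1-a$. So on $U\otimes\Alt^nX$ the product $\prod_a(u-y_a)$ agrees with
\begin{equation}\label{eq:capelli}
(u-E_1)(u+1-E_2)\cdots(u+n-1-E_n).
\end{equation}
We apply this to $1\otimes\Alt^nX$ inside $(U/U\fn^+)\otimes X^{\otimes n}$, and project to the summand $X_{j_1}\otimes\cdots\otimes X_{j_n}$ used in (\ref{eq:top}), where $j_1\leq\cdots\leq j_n$. The component of $E$ that maps $X_i$ to $X_j$ has its coefficients in $X_i\otimes X_j^*$. So for $i<j$ it kills the subobject $U(\ft)\otimes X_i$ of $(U/U\fn^+)\otimes X_i$.

Consider the contribution of $X_{i_1}\otimes\cdots\otimes X_{i_n}$, where $(i_a)$ is a rearrangement of $(j_a)$. If the two sequences differ, let $a$ be the last place where they do. Then $i_a<j_a$. The factors of (\ref{eq:capelli}) to the right of the $a$th contribute only coefficients from $U(\ft)$, and the $a$th factor then gives zero. So only the term $(i_a)=(j_a)$ survives. By (\ref{eq:top}) it is the product of the operators (\ref{eq:capelli}) for the $X_i$, with $u$ shifted by $m_1+\cdots+m_{i-1}$.
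\end{proof}

\begin{proofof}{Theorem~\ref{thm:centre}}
The algebra $Z_p$ is central, since $\ad(y^p)=(\ad y)^p=\ad(y^{[p]})$ on $\g$ for $y\in\g_0$. It is the usual $p$-centre of $U(\g_0)$. Thus $y^p-y^{[p]}\mapsto y^p$ gives a $G_0$-equivariant filtered isomorphism $Z_p\cong F$, and $\gr Z_p=F$, $\gr Z_p^{G_0}=F^{G_0}$.

We have $\gr U^{\g}\subset S^{\g}$ and $\gr U^G\subset S^G$. By Lemma~\ref{lemma:capelli}, the symbol of $\widetilde\chi(b_\omega)$ is $\chi(b_\omega)$. So both basis statements follow from Theorem~\ref{thm:inv}, by induction on the filtration degree.

The associated graded map of $\gamma$ is restriction to $\ft$. Hence $\gamma$ is injective by Theorem~\ref{thm:chev}. The algebra $Z_p$ is a polynomial ring in the $\epsilon_i^p-\epsilon_i$ and the $p$th powers of the off-diagonal matrix units of $\g_0$. The projection to $U(\ft)$ sets the latter generators equal to zero. By the classical restriction theorem for $\g_0$, we get $\gamma(Z_p^{G_0})=\kk[\epsilon_1^p-\epsilon_1,\ldots,\epsilon_k^p-\epsilon_k]^W$. Lemma~\ref{lemma:capelli} gives the images of the remaining generators.
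\end{proofof}

\section{Central characters of simple modules}\label{sec:characters}

We recall the highest weight theory from \cite{v2}, \cite{ut}. All representations here are compatible with the action of the fundamental group. The category of representations of $GL(L_m)$ is equivalent, as a symmetric tensor category, to the semisimplification of the category of tilting modules of $GL_m$. Under this equivalence $L_m$ corresponds to $\kk^m$. The simple objects $V_\lambda$ are indexed by the dominant weights $\lambda\in{\mathbb Z}^m$ with $\lambda_1-\lambda_m\leq p-m$. The highest weight part of a simple $G$-module is killed by $\fn^+$, and has the form $V_{\lambda^{(1)}}\otimes\cdots\otimes V_{\lambda^{(k)}}$. We denote this simple module by $L(\lambda)$, where $\lambda\in{\mathbb Z}^n$ is the concatenation of the $\lambda^{(i)}$.

\begin{proposition}\label{prop:linkage}
The Capelli determinant acts on $L(\lambda)$ by $\prod_{a=1}^n(u-\lambda_a+a-1)$. The centre of $U$ acts by the same character on $L(\lambda)$ and $L(\mu)$ if and only if the multisets $\{\lambda_a-a\}$ and $\{\mu_a-a\}$ coincide modulo $p$.
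\end{proposition}
\begin{proof}
By Lemma~\ref{lemma:capelli}, it suffices to prove the formula for $X=L_m$. Since $m<p$, the tilting module of highest weight $\lambda$ is a summand of a mixed tensor power of $\kk^m$. On such a tensor power, each $E_a$ acts as a sum of transpositions minus a sum of contractions. These operators are preserved by symmetric tensor functors. So the scalar is the one for the ordinary Lie algebra $\gl_m$, and this is given by Lemma~\ref{lemma:capelli} for the object $\one^{\oplus m}$.

The elements $y^p-y^{[p]}$ act by zero on every $G$-module. By Theorem~\ref{thm:centre}, the central character is therefore determined by the value of $C_X(u)$.
\end{proof}

\section{Grassmannians and rational Catalan numbers}\label{sec:examples}

For simple $X$ the invariants form a familiar ring. Write $[p]=1+q+\cdots+q^{p-1}$, and $\binom pm_q$ for the Gaussian binomial coefficient.

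\begin{proposition}\label{prop:grassmann}
The ring of conjugation invariants of $\gl(L_m)$ is isomorphic to the small quantum cohomology ring of the Grassmannian ${\mathrm{Gr}}(m,p)$, with coefficients in $\kk$. The invariants of $\fsl(L_m)$ have Hilbert series $\frac1{[p]}\binom pm_q$, the rational $q$-Catalan number.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:chev} the ring is $H_m$. Up to the sign of $t$, the equation $PQ=u^p-t$ is the presentation of the quantum cohomology ring by the Chern classes of the two tautological bundles \cite{st}. The basis $s_A$ gives the Hilbert series $\binom pm_q/(1-q^p)$. It remains to remove the tensor factor $\kk[z]$.
\end{proof}

For decomposable $X$ the image of the Chevalley map can be smaller than $M^W$. Take $X=L_m\oplus\one$ with $m\geq2$, so that $W$ is trivial. An element of $\Omega$ consists of an $m$-subset $A$ and a single column $c$. The ones of the first row all have rank $0$. The one in the second row has rank $0$ if $c>\max A$, and rank $1$ otherwise. By Theorem~\ref{thm:inv}, the Hilbert series of $S^G$ is
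\[\frac{(1-q^p)\binom p{m+1}_q+q^{p-m}\,[p]\binom pm_q}{(1-q^p)^2},\]
whereas that of $M$ is $[p]\binom pm_q/(1-q^p)^2$. The two rings have the same rank over $R$, but they differ already in degree one.

\end{document}
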